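\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[Integral primitives in the field of quasimodular forms]{Integral primitives in the differential field of quasimodular forms for $\operatorname{SL}_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an element of the field $\C(E_2,E_4,E_6,q)$ whose primitive has Fourier coefficients in a finitely generated ring is the sum of a derivative and of meromorphic modular forms of weights at least four. Thus magnetic modular forms account for all transcendental integral primitives over this field. A special case confirms an expectation of Pa\c{s}ol--Zudilin about magnetic quasimodular forms. We deduce an independence criterion for iterated primitives in which the ground field of Matthes' theorem is replaced by the field of all $q$-series with coefficients in a finitely generated ring.
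\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

By a classical theorem of P\'olya, \cite{Polya}, a rational function whose primitive has integer Taylor coefficients is the derivative of a rational function. The analogue for algebraic functions is due to Andr\'e, \cite{Andre}. This principle breaks down for the field
\[
K:=\C(E_2,E_4,E_6,q),
\]
generated by $q=e^{2\pi i\tau}$ and the normalized Eisenstein series. This field is closed under $\delta=q\frac{d}{dq}$ and has transcendence degree four, \cite{Mahler}. Following an observation of Broadhurst--Zudilin, \cite{BZ}, it was shown by Li--Neururer, \cite{LN}, and Pa\c{s}ol--Zudilin, \cite{PZ}, that the meromorphic modular forms
\[
\frac{\Delta}{E_4^2},\qquad \frac{E_4\Delta}{E_6^2},\qquad \frac{E_6\Delta}{E_4^3}
\]
have primitives in $\Z[\![q]\!]$, although these primitives are transcendental over $K$. Forms whose primitive has bounded denominators are called \emph{magnetic}. Examples are now known in every even weight $k\geq 4$; see L\"obrich--Schwagenscheidt, \cite{LS}, and Zhang, \cite{Zhang}.

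In this paper we ask whether $K$ contains any further source of integral primitives. There are many candidates: modular forms of weight $\leq 0$, quasimodular forms which are not modular up to a derivative, functions such as $1/E_2$ or $1/(E_4-2)$, and functions involving $q$. We show that none of these gives anything new, even for a very generous notion of integrality. Let $\E\subset\C(\!(q)\!)$ be the set of Laurent series whose coefficients lie in some finitely generated subring of $\C$. It is a differential field which contains $K$, as well as $\Z[1/N][\![q]\!]$ for every $N$. Let $\M_k$ be the space of meromorphic modular forms of weight $k$, and put $\M_{\geq4}:=\bigoplus_{k\geq4}\M_k$.

\begin{theorem}[see Theorem \ref{thm:main} below] \label{thm:intro1}
If $h\in K$ has a primitive in $\E$, then $h=\delta(g)+f$ for some $g\in K$ and some $f\in\M_{\geq 4}$.
\end{theorem}

For series with rational coefficients, the proof shows that integrality fails at almost every prime.

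\begin{theorem}[see Corollary \ref{cor:primes} below] \label{thm:intro2}
Let $h=\sum a_nq^n\in\Q(E_2,E_4,E_6,q)$, and assume that $h\notin\delta(K)+\M_{\geq4}$. Then for all but finitely many primes $p$ there is an integer $n$ with $a_{pn}\not\equiv0\pmod p$.
\end{theorem}

In particular, every magnetic meromorphic quasimodular form is a derivative plus a modular form of the same weight, and it is a derivative if the weight is less than four. Pa\c{s}ol and Zudilin expected this in weight four, for forms with poles at the elliptic points, \cite[Remark 1]{PZ}; their precise statement is Corollary \ref{cor:PZ} below. A general expectation of the same kind was formulated by Wang--Zhang, \cite{WZ}.

Our second application concerns the iterated primitives $I(h_1,\ldots,h_n)$ constructed by Matthes, \cite{Matthes}. He proved that, for letters in a space of meromorphic quasimodular forms which contains no nonzero derivative, they form a shuffle algebra over $K$. Theorem \ref{thm:intro1} allows us to pass from $K$ to the much larger field $\E$. Write $\mathcal G:=\M_{\geq4}\cap\delta(\E)$.

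\begin{theorem}[see Theorem \ref{thm:shuffle} below] \label{thm:intro3}
Let $\mathcal C\subset K$ be a $\C$-linear subspace. The morphism
\[
\E\langle\mathcal C\rangle\rightarrow\C(\!(q)\!)[\log q],\qquad [h_1|\ldots|h_n]\mapsto I(h_1,\ldots,h_n),
\]
from the shuffle algebra on $\mathcal C$ is injective if and only if $\mathcal C\cap(\delta(K)+\mathcal G)=\{0\}$.
\end{theorem}

These results stop short of a complete list of integral primitives, because we do not determine $\mathcal G$. Which modular forms of weight $\geq4$ are magnetic is the subject of conjectures of B\"onisch--Duhr--Maggio, \cite{BDM}, and we prove nothing new about them. For holomorphic cusp forms that question is tied to the existence of ordinary primes; for $\Delta$, see the recent preprint \cite{Ordinary}. Our contribution is the reduction of the problem for all of $K$ to the problem for modular forms.

The proof goes by reduction modulo large primes $p$, where the Eisenstein series become algebraically dependent and parametrize an Igusa curve. For quasimodular forms it is enough to follow pole orders at supersingular points. This is a version of the filtration and theta cycle calculus of Serre, Swinnerton-Dyer and Tate, \cite{SD,Jochnowitz}, which was used to rule out congruences by Kiming--Olsson, \cite{KO}, and Dewar, \cite{Dewar}; see also \cite{EOY} for polynomials in $j$. The main new step, Proposition \ref{prop:density}, is needed for arbitrary denominators. It says that, as $p$ grows, the Igusa curves cut out a Zariski dense set on every hypersurface, apart from some evident exceptions. Its proof combines the $abc$ inequality for function fields with an auxiliary polynomial in the style of Stepanov, \cite{Stepanov}.

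\subsection*{Contents}
Section \ref{sec:2} recalls what we need about $K$, and Section \ref{sec:3} sets up reduction modulo primes. The density statement is proved in Section \ref{sec:4}, and Theorems \ref{thm:intro1} and \ref{thm:intro2} are deduced in Section \ref{sec:5}. Section \ref{sec:6} contains the applications.

\section{Reminder on the field of quasimodular forms} \label{sec:2}

It is convenient to use the coordinates
\[
j=\frac{E_4^3}{\Delta},\qquad x=\frac{E_2E_4}{E_6},\qquad y=\frac{E_6}{E_4},
\]
which lie in $\Z(\!(q)\!)$, and to abbreviate $J:=j/(j-1728)$. Then $E_2=xy$, $E_4=Jy^2$ and $E_6=Jy^3$, so that $K=\C(j,x,y,q)$. Ramanujan's differential equations become
\begin{equation} \label{eqn:ramanujan}
\delta(j)=-jy,\qquad \delta(x)=-\frac{y}{12}\bigl(x^2-(6J-4)x+J\bigr),\qquad \delta(y)=\frac{y^2}{6}(x-3J+2).
\end{equation}
All weights in this paper are even. The spaces of meromorphic modular and quasimodular forms of weight $k$ are
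\[
\M_k=y^{k/2}\,\C(j),\qquad \QM_k=y^{k/2}\,\C(j)[x],
\]
and we put $\QM=\bigoplus_k\QM_k$. The \emph{depth} of a nonzero element of $\QM_k$ is its degree in $x$. The operator $\delta$ raises the weight by two and the depth by at most one. For $k\leq0$, Bol's identity, \cite{Bol}, gives $\delta^{1-k}(\M_k)\subset\M_{2-k}$. We shall use the following part of \cite[Theorem 1.3]{Matthes}.

\begin{proposition}[Matthes] \label{prop:matthes}
We have
\[
\QM_k=\begin{cases}
\delta(\QM_{k-2})+\M_k,&\mbox{if }k\leq0,\\
\delta(\QM_{k-2})+\M_{2-k}\cdot E_2^{k-1}+\M_k,&\mbox{if }k\geq2.
\end{cases}
\]
\end{proposition}

\begin{definition}
An irreducible polynomial $P\in\C[j,x,y,q]$ is \emph{admissible} if it does not lie in $\C[j]$ and is not a scalar multiple of $y$ or $q$. Its \emph{last variable} is the last of $x,y,q$ which occurs in it.
\end{definition}

Up to units, the admissible polynomials are the prime elements of the differential ring
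\[
\Lambda:=\QM[q^{\pm1}]=\C(j)[x,y^{\pm1},q^{\pm1}].
\]
Note that $(j-1728)\delta(P)$ is again a polynomial, by \eqref{eqn:ramanujan}.

\begin{lemma} \label{lem:darboux}
An admissible polynomial $P$ does not divide $(j-1728)\delta(P)$.
\end{lemma}

\begin{proof}
By \cite[Lemma 4.1]{Nesterenko}, the only nonzero principal prime ideals of $\C[E_2,E_4,E_6,q]$ which are stable under $\delta$ are $(q)$ and $(\Delta)$. The ring $\Lambda$ is a localization of this polynomial ring in which $q$ and $\Delta$ are units. Hence $P\Lambda$ is not stable under $\delta$.
\end{proof}

\section{Reduction modulo primes} \label{sec:3}

\subsection{Almost all reductions}

Fix an infinite set $\mathcal P$ of primes. A \emph{reduction} of a finitely generated ring $R\subset\C$ is a homomorphism $R\rightarrow\kappa:=\overline{\mathbb F}_p$ with $p\in\mathcal P$. Every such $R$ has reductions for all but finitely many $p\in\mathcal P$. We apply reductions to polynomials and to series coefficientwise, without changing the notation.

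A statement holds \emph{for almost all reductions} if there is an $R$, containing the coefficients of the data involved, such that it holds for every reduction of $R$. By enlarging $R$, finitely many such statements can be made to hold at once. For example, for almost all reductions the prime $p$ exceeds a given bound, and a given nonzero number remains nonzero. Applying the latter to a minor, we see that finitely many $\C$-linearly independent elements of $\E$ remain linearly independent in $\kappa(\!(q)\!)$. Constants implied by $O(\cdot)$ and $\gg$ may depend on the data in characteristic zero, but never on the reduction.

\begin{definition}
Let $\N$ be the set of $h\in K$ such that
\begin{equation} \label{eqn:null}
\delta^{p-1}(h)=h\quad\mbox{in }\kappa(\!(q)\!)
\end{equation}
for almost all reductions.
\end{definition}

Equation \eqref{eqn:null} says that the coefficient of $q^n$ vanishes whenever $p\mid n$. Therefore $\N$ is a $\C$-vector space, and
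\[
\delta(K)\subset\delta(\E)\cap K\subset\N .
\]

\subsection{The Igusa curve}

Let $p\geq13$ and $\nu:=(p-1)/2$. Let $S\subset\kappa$ be the set of supersingular $j$-invariants other than $0$ and $1728$, so that $|S|=\lfloor p/12\rfloor$. Modulo $p$, the series $E_{p-1}$ equals $1$. It is also the product of $\prod_{s\in S}(j-s)$ and a monomial in $E_4,E_6,\Delta$ of weight $p-1$; see \cite[Theorem 1]{KZ}. In our coordinates this reads
\begin{equation} \label{eqn:igusa}
y^{\nu}\alpha(j)=1,\qquad \alpha(j)=j^{e_0}(j-1728)^{e_1}\prod_{s\in S}(j-s),
\end{equation}
with integers $e_0,e_1=O(p)$. We write $'$ for $d/dj$. Since $\nu=-1/2$ in $\kappa$, logarithmic differentiation of \eqref{eqn:igusa} and comparison with \eqref{eqn:ramanujan} give
\begin{equation} \label{eqn:xp}
\frac{\delta(y)}{y}=2\,\frac{\delta(\alpha)}{\alpha},\qquad x=x_p(j):=3J-2-12j\,\frac{\alpha'}{\alpha}.
\end{equation}
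The rational function $x_p$ has degree $|S|+O(1)$. It has a simple pole at each point of $S$, and no other pole outside $\{0,1728,\infty\}$.

Because $\alpha$ has a simple zero, $y$ has degree $\nu$ over $\kappa(j)$. Thus
\begin{equation} \label{eqn:grading}
\kappa(j,y)=\bigoplus_{i\in\Z/\nu\Z}y^i\,\kappa(j)
\end{equation}
is a graded ring, and $\delta$ raises degrees by one. By a theorem of Voloch, \cite{Voloch}, the element $q$ is transcendental over $\kappa(j)$. It follows that the $\delta$-stable ring
\[
\mathcal O:=\kappa\Bigl[j,\ \frac{1}{j(j-1728)\prod_{s\in S}(j-s)},\ y,\ q\Bigr]\subset\kappa(\!(q)\!)
\]
is the coordinate ring of the surface
\[
X_p:=\bigl\{(j_0,x_p(j_0),y_0,q_0)\in\kappa^4\, :\, j_0\notin S\cup\{0,1728\},\ y_0^{\nu}\alpha(j_0)=1\bigr\},
\]
which is the product of an open Igusa curve with the affine line.

\subsection{Poles at supersingular points}

\begin{lemma} \label{lem:poles}
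Let $f\in\QM_k$ be nonzero of depth $d<k$. For almost all reductions, and for all but $O(1)$ points $s\in S$, we have
\[
\delta^i(f)=y^{k/2+i}u_i(j),\qquad \operatorname{ord}_s(u_i)=-(d+i),\qquad \mbox{for }0\leq i\leq p-(k-d),
\]
where $u_i\in\kappa(j)$.
\end{lemma}

\begin{proof}
Discard the zeros and poles of the nonzero coefficients of $f/y^{k/2}\in\C(j)[x]$. The case $i=0$ then follows from the simple pole of $x_p$ at $s$. For even $l$ and $u\in\kappa(j)$, equation \eqref{eqn:xp} gives
\[
\delta(y^{l/2}u)=-j\,y^{l/2+1}\Bigl(u'+l\,\frac{\alpha'}{\alpha}\,u\Bigr).
\]
If $\operatorname{ord}_s(u)=-e$ and $p\nmid l-e$, then the term in brackets has order exactly $-e-1$. In the step from $i$ to $i+1$ we have $l-e=k-d+i$, which lies between $1$ and $p-1$.
\end{proof}

\section{Intersections of Igusa curves with hypersurfaces} \label{sec:4}

\begin{proposition} \label{prop:density}
Let $P$ be admissible, and let $G\in\C[j,x,y,q]$ be a polynomial not divisible by $P$. For almost all reductions there is a point $\xi\in X_p$ with $P(\xi)=0$ and $G(\xi)\neq0$.
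\end{proposition}

\begin{proof}
Let $z$ be the last variable of $P$. Regard $G$ as a polynomial in the variables which come after $z$. One of its coefficients is not divisible by $P$. On $X_p$ each of these later variables takes at least $\nu$ values once the earlier ones are fixed. Since $\nu$ is large, we may replace $G$ by that coefficient.

Taking the resultant with respect to $z$, we then find a nonzero polynomial $H$ in the ideal $(P,G)$ which involves only $j$ and the variables before $z$. It suffices to find $\xi$ with
\[
P(\xi)=0,\qquad H(\xi)\neq0.
\]
We are free to multiply $H$ by further nonzero polynomials in the same variables. As $H$ is a nonzero element of $K$, it is nonzero in $\mathcal O$ for almost all reductions.
\bigskip

\noindent
\textit{Case 1: $z=q$.}
Multiply $H$ by the leading coefficient of $P$ with respect to $q$. Choose a point of the Igusa curve at which $H\neq0$, and solve $P=0$ for $q$.
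\bigskip

\noindent
\textit{Case 2: $z=x$.}
Here $H\in\C[j]$. Let $d$ be the degree of $P$ in $x$. Let $T\subset\C$ consist of $0$, $1728$, and the roots of $H$ and of the leading coefficient of $P$. Suppose that there is no point $\xi$. Then the nonzero rational function $P(j,x_p(j))$ has no finite zero or pole outside $S\cup T$, and it has a pole of order $d$ at every point of $S\setminus T$. Hence $P(j,x_p(j))\alpha^d$ is a scalar multiple of $\prod_{c\in T}(j-c)^{e_c}$, for some integers $e_c$. By \eqref{eqn:xp}, we get
\[
\frac{\delta(P)}{P}+\frac d2\,\frac{\delta(y)}{y}=\sum_{c\in T}e_c\,\frac{\delta(j)}{j-c}\qquad\mbox{in }\kappa(\!(q)\!).
\]
In $K$, however, the left hand side has a pole along $P$ by Lemma \ref{lem:darboux}. Together with the elements $\delta(j)/(j-c)$ it therefore forms a linearly independent family. So the displayed relation is impossible for almost all reductions.
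\bigskip

It remains to treat $z=y$. Write $P=\sum_{i=0}^dP_i(j,x)y^i$, where $P_0P_d\neq0$. Multiply $H\in\C[j,x]$ by $P_0P_d$, by the discriminant of $P$, and by the resultant of $P$ and $(j-1728)\delta(P)$, both taken with respect to $y$. The resultant is nonzero by Lemma \ref{lem:darboux}. Let $Z\subset\mathbf P^1(\kappa)$ consist of $0$, $1728$, $\infty$, the set $S$, and the zeros of $H(j,x_p(j))$. Then $|Z|=O(p)$.

Let $\eta$ be a root of $P(j,x_p(j),\,\cdot\,)$ in an algebraic closure of $\kappa(j)$, and let $C$ be the smooth projective curve with function field $\kappa(j,\eta)$. Degrees of functions are now taken on $C$. The map $j:C\rightarrow\mathbf P^1$ has degree at most $d<p$, so it is separable and tame, and it is unramified outside $Z$. The function
\[
w:=\alpha(j)\,\eta^{\nu}
\]
has all its zeros and poles above $Z$. A zero of $w-1$ which does not lie above $Z$ yields the required point $\xi$, whose $y$-coordinate is the value of $\eta$. We therefore assume that
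\begin{equation} \label{eqn:assumption}
\mbox{all zeros of }w-1\mbox{ lie above }Z,
\end{equation}
and derive a contradiction for almost all reductions.
\bigskip

\noindent
\textit{Case 3: $z=y$, and $x$ occurs in $P$.}
We first check that $w'\neq0$. Otherwise $\eta'/\eta=2\alpha'/\alpha$. By \eqref{eqn:ramanujan} and \eqref{eqn:xp}, the substitution $(j,x,y)\mapsto(j,x_p,\eta)$ would then carry $\delta$ to $-j\eta\frac{d}{dj}$. It would annihilate $\delta(P)$ along with $P$, hence also their resultant. This is impossible because $H(j,x_p(j))\neq0$.

So $w:C\rightarrow\mathbf P^1$ is separable, and the Riemann--Hurwitz formula gives the $abc$ inequality
\[
\deg w\leq 2g(C)-2+|w^{-1}(\{0,1,\infty\})|.
\]
Since $2g(C)-2\leq d|Z|$, assumption \eqref{eqn:assumption} implies $\deg w=O(p)$.

On the other hand, regard $P$ as a polynomial in $x$. Since it is irreducible of positive degree, its coefficients generate the unit ideal of $\C(j)[y]$. Thus $P(j,X,\eta)$ is a nonzero polynomial in $X$, and $x_p$ is one of its roots. The degree of a root is at most the sum of the degrees of the nonzero coefficients, so that $|S|\leq\deg x_p=O(1+\deg\eta)$. Therefore $\deg\eta\gg p$, and
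\[
\deg w\geq\nu\deg\eta-O(p)\gg p^2.
\]
This is a contradiction for large $p$.
\bigskip

\noindent
\textit{Case 4: $z=y$, and $P\in\C[j,y]$.}
Let $F=\C(j,\eta)$ be the function field of the complex curve $P(j,\eta)=0$. Any given nonzero element of $F$ reduces to a nonzero function of degree $O(1)$ on $C$. By \eqref{eqn:xp},
\begin{equation} \label{eqn:logw}
\frac{w'}{w}=\ell-\frac{x}{12j},\qquad\mbox{where }\ell:=\frac{3J-2}{12j}-\frac{\eta'}{2\eta}\in F.
\end{equation}
By \eqref{eqn:ramanujan}, $x'$ is a quadratic polynomial in $x$ with leading coefficient $1/(12j)$. So the terms in $x^2$ cancel in $w''/w=(w'/w)'+(w'/w)^2$, and
\begin{equation} \label{eqn:ode}
w''+aw'+bw=0
\end{equation}
with $a,b\in F$ independent of the reduction.

Over $\C$, equation \eqref{eqn:logw}, and hence \eqref{eqn:ode}, is satisfied by $\sqrt{y/\eta}$. Since $y$ has weight two, analytic continuation shows that $\tau\sqrt{y/\eta}$ is a second solution, and that the monodromy group is, up to signs, a subgroup of finite index in $\operatorname{SL}_2(\Z)$. All symmetric powers of \eqref{eqn:ode} are therefore irreducible over $F$. In particular, $b\neq0$.

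We next count the zeros of $w-1$. The function $w$ vanishes at all but $O(1)$ of the points above $S$, so $\deg w\geq|S|-O(1)$. We have $\operatorname{ord}_\zeta(u')\geq\operatorname{ord}_\zeta(u)-d$ for every function $u$ and every point $\zeta\in C$. The identity
\[
(w-1)''+a(w-1)'+b(w-1)=-b
\]
thus shows that the zeros of $w-1$ have multiplicity $O(1)$. So there are $\gg p$ distinct zeros, and only $O(1)$ of them lie above $S\cup\{0,1728,\infty\}$. By \eqref{eqn:assumption}, the function $H(j,x_p(j))$ vanishes at all the others. Put
\[
\widetilde H(W'):=H\bigl(j,12j(\ell-W')\bigr)\in F[W'],
\]
a nonzero polynomial, say of degree $m$. Using \eqref{eqn:logw}, we obtain constants $c_1,c_2>0$ such that $\deg w+\deg w'\leq c_1p$ and
\begin{equation} \label{eqn:manyzeros}
w-1=\widetilde H(w')=0\quad\mbox{at no fewer than }c_2p\mbox{ points of }C.
\end{equation}

Extend $d/dj$ to a derivation $D$ of the polynomial ring $F[W,W']$ by $D(W)=W'$ and $D(W')=-aW'-bW$. Fix an integer $N$ so large that $M:=\lfloor N^2/(2m+2)\rfloor$ satisfies
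\begin{equation} \label{eqn:choice}
c_2M>c_1N.
\end{equation}
The ideal $\mathfrak a=(W-1,\widetilde H(W'))$ has codimension $m$ over $F$, while the polynomials of degree at most $N$ form a space of dimension greater than $mM$. Hence there is a nonzero $\Phi\in F[W,W']$ of degree at most $N$ such that
\[
D^i(\Phi)\in\mathfrak a,\qquad\mbox{for }0\leq i<M.
\]
From now on the implied constants may depend on $N$ and $\Phi$. For almost all reductions, the function $\varphi:=\Phi(w,w')$ vanishes to order at least $M$ at all but $O(1)$ of the points in \eqref{eqn:manyzeros}. Here we use that $M<p$, and that $j$ is unramified at all but $O(1)$ points of $C$. The number of poles of $\varphi$, counted with multiplicity, is at most $c_1Np+O(1)$. By \eqref{eqn:choice}, this forces $\varphi=0$ for large $p$.

Finally, the spaces of homogeneous polynomials of degrees $0,\ldots,N$ are irreducible differential modules over $F$, of pairwise different dimensions. The $F$-span of the $D^i(\Phi)$, $i\geq0$, is a nonzero submodule of their direct sum, so it contains one of them. In particular $W^e$ is an $F$-linear combination of finitely many $D^i(\Phi)$, for some $e\geq 0$. Reducing this identity, we see that $\varphi=0$ implies $w^e=0$, which is absurd.
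\end{proof}

\section{Integral primitives} \label{sec:5}

\subsection{Removal of poles}

\begin{proposition} \label{prop:simplepole}
An element of $\N$ cannot have a simple pole along an admissible polynomial.
\end{proposition}

\begin{proof}
Suppose that $h=U/(PV)\in\N$, where $P$ is admissible and $U,V$ are polynomials not divisible by $P$. By Lemma \ref{lem:darboux}, Proposition \ref{prop:density} applies to $G=UV(j-1728)\delta(P)$. Choose a reduction for which \eqref{eqn:null} holds, for which $P\neq0$ in $\kappa(\!(q)\!)$, and for which a point $\xi$ as in that proposition exists. The local ring $\mathcal O_\xi$ is stable under $\delta$, and $r:=U/V$ and $\delta(P)$ are units in it. By induction on $i$,
\[
\delta^i(h)\in(-1)^i\,i!\,\frac{r\,\delta(P)^i}{P^{i+1}}+P^{-i}\mathcal O_\xi.
\]
Thus $P^p\delta^{p-1}(h)$ is a unit of $\mathcal O_\xi$, whereas $P^ph$ vanishes at $\xi$. This contradicts \eqref{eqn:null}.
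\end{proof}

Poles of higher order are removed by Hermite reduction, as in symbolic integration, \cite{Bronstein}.

\begin{proposition} \label{prop:hermite}
We have $\N\subset\delta(K)+\Lambda$.
\end{proposition}

\begin{proof}
Consider the chain of differential rings
\[
\Lambda_0=\Lambda\ \subset\ \Lambda_1=\C(j,x)[y^{\pm1},q^{\pm1}]\ \subset\ \Lambda_2=\C(j,x,y)[q^{\pm1}]\ \subset\ \Lambda_3=K.
\]
As $\delta(K)\subset\N$, it is enough to show that $\N\cap\Lambda_{i+1}\subset\delta(K)+\Lambda_i$ for $i=0,1,2$.

The ring $\Lambda_{i+1}$ arises from $\Lambda_i$ by inverting the admissible polynomials $P$ with last variable $x$, $y$ or $q$, respectively. These are prime elements of the principal ideal domain $\C(j)[x]$, $\C(j,x)[y]$ or $\C(j,x,y)[q]$, which is contained in $\Lambda_i$ and contains $\delta(P)/y$. Hence any two of them which are not proportional generate the unit ideal of $\Lambda_i$. By Lemma \ref{lem:darboux}, so do $P$ and $\delta(P)$.

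It follows that $h\in\N\cap\Lambda_{i+1}$ is the sum of an element of $\Lambda_i$ and finitely many terms $A/P^e$ with $A\in\Lambda_i$. If $e\geq2$, choose $B\in\Lambda_i$ with $A\equiv B\,\delta(P)\pmod P$. Then
\[
\frac{A}{P^e}+\delta\left(\frac{B}{(e-1)P^{e-1}}\right)\in P^{1-e}\Lambda_i.
\]
After subtracting a derivative from $h$, we may therefore assume that it has at most a simple pole along each of these $P$. By Proposition \ref{prop:simplepole} it has none, so that $h\in\Lambda_i$.
\end{proof}

\subsection{Removal of powers of $q$}

The argument for part (ii) below goes back to Kiming--Olsson, \cite{KO}.

\begin{proposition} \label{prop:twist}
Let $h=\sum_mq^mh_m\in\N$, where the sum is finite and $h_m\in\QM$.
\begin{itemize}
\item[(i)] Each $q^mh_m$ lies in $\N$, and so does each homogeneous component of $h_0$.
\item[(ii)] If $m\neq0$, then $q^mh_m\in\delta(K)$.
\end{itemize}
\end{proposition}

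\begin{proof}
Since $q$ is transcendental over $\kappa(j,y)$, equation \eqref{eqn:null} splits into the equations $(\delta+m)^{p-1}(h_m)=h_m$. The operator $\delta^{p-1}$ preserves the grading \eqref{eqn:grading}, and for large $p$ the homogeneous components of $h_0$ have different degrees. This proves (i).

For (ii), note that
\[
q^mf\equiv-\frac1m\,q^m\delta(f)\pmod{\delta(K)}
\]
for every $f\in\QM$. Using this to raise the weights of the components of $h_m$, we may replace $h_m$ by a homogeneous element $f$, say of weight $k$. Each further application raises the weight by two and the depth by at most one. So we may assume that either $f=0$ or $f$ has depth $d<k$. We exclude the second possibility.

Expanding $(\delta+m)^{p-1}(f)=f$ modulo $p$ gives
\[
\sum_{i=1}^{p-1}(-m)^{-i}\delta^i(f)=0.
\]
The terms of degree $k/2+1$ in \eqref{eqn:grading} are those with $i=1$ and $i=\nu+1$. Hence $\delta^{\nu+1}(f)=\pm\delta(f)$. In the notation of Lemma \ref{lem:poles}, this says that $u_{\nu+1}/\alpha=\pm u_1$. For large $p$, the two sides have poles of orders $d+\nu+2$ and $d+1$ at some point of $S$, a contradiction.
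\end{proof}

\subsection{The quasimodular case}

\begin{proposition} \label{prop:quasimodular}
Let $f\in\QM_k\cap\N$ be nonzero.
\begin{itemize}
\item[(i)] If $k\geq2$, then the depth of $f$ is not $k-1$.
\item[(ii)] If $k\leq0$, then $f\notin\M_k$.
\item[(iii)] If $k=2$ and $f\in\M_2$, then $f\in\delta(\M_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
If $f$ has depth $d=k-1$, then Lemma \ref{lem:poles} applies up to $i=p-1$, and \eqref{eqn:null} becomes $u_{p-1}/\alpha^2=u_0$. The pole orders $d+p+1$ and $d$ are different, which proves (i).

For (ii), suppose that $f\in\M_k$. Nonzero constants do not lie in $\N$, so $g=\delta^{1-k}(f)$ is a nonzero element of $\M_{2-k}$. Lemma \ref{lem:poles} applies to $g$ up to $i=p-2+k$. It shows that
\[
y^{-k/2}\,\delta^{p-1}(f)=y^{-k/2}\,\delta^{p-2+k}(g)\in\kappa(j)
\]
has a pole at all but $O(1)$ points of $S$. Since $y^{-k/2}f$ has only $O(1)$ poles, this contradicts \eqref{eqn:null}.

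For (iii), we have $\M_2=\C(j)\,\delta(j)$. After subtracting an element of $\delta(\M_0)$, we can write $f=\sum_c\lambda_c\ell_c$, where $\ell_c=\delta(j)/(j-c)$ and $\lambda_c\in\C$. On $\kappa(\!(q)\!)$ we have $\delta^p=\delta$, so Jacobson's formula for a logarithmic derivative gives $\delta^{p-1}(\ell_c)=\ell_c-\ell_c^p$. Now \eqref{eqn:null} reads $\sum_c\lambda_c(j-c)^{-p}=0$. As this holds for almost all reductions, every $\lambda_c$ is zero.
\end{proof}

\subsection{Conclusion}

\begin{theorem} \label{thm:main}
We have $\N\subset\delta(K)+\M_{\geq4}$. Moreover,
\[
\N\cap\QM_k\subset\begin{cases}
\delta(\QM_{k-2}),&\mbox{if }k\leq2,\\
\delta(\QM_{k-2})+\M_k,&\mbox{if }k\geq4.
\end{cases}
\]
In particular, $\delta(\E)\cap K=\delta(K)+\mathcal G$.
\end{theorem}

\begin{proof}
Let $f\in\N\cap\QM_k$. By Proposition \ref{prop:matthes}, we may subtract a derivative and assume that $f\in\M_k$ if $k\leq0$, and that $f\in\M_{2-k}\cdot E_2^{k-1}+\M_k$ if $k\geq2$. The second assertion now follows from Proposition \ref{prop:quasimodular}. The first follows from the second by Propositions \ref{prop:hermite} and \ref{prop:twist}. Finally, if $h\in\delta(\E)\cap K$, then $h=\delta(g)+f$ with $g\in K$ and $f\in\M_{\geq4}$. Since $K\subset\E$, we have $f\in\delta(\E)$, that is, $f\in\mathcal G$. The reverse inclusion is clear.
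\end{proof}

\begin{corollary} \label{cor:primes}
Let $h=\sum a_nq^n\in\Q(E_2,E_4,E_6,q)$. If there are infinitely many primes $p$ such that $a_{pn}\equiv0\pmod p$ for all $n$, then $h\in\delta(K)+\M_{\geq4}$.
\end{corollary}

\begin{proof}
The coefficients of $h$ lie in $\Z[1/N]$ for some $N$. Taking for $\mathcal P$ the set of primes in the statement, we have $h\in\N$.
\end{proof}

\section{Applications} \label{sec:6}

\subsection{Iterated primitives}

Let $\mathcal A=\C(\!(q)\!)[t]$, where $t=\log q$ satisfies $\delta(t)=1$. In \cite[Section 4]{Matthes}, elements $I(h_1,\ldots,h_n)\in\mathcal A$ are attached to all $h_1,\ldots,h_n\in\mathcal A$. They are multilinear, obey the shuffle product formula, and satisfy
\[
\delta(I(h_1,\ldots,h_n))=h_1\cdot I(h_2,\ldots,h_n),
\]
the empty word being sent to $1$.

\begin{theorem} \label{thm:shuffle}
For a $\C$-linear subspace $\mathcal C\subset K$, the morphism of $\E$-algebras $I:\E\langle\mathcal C\rangle\rightarrow\mathcal A$ is injective if and only if $\mathcal C\cap(\delta(K)+\mathcal G)=\{0\}$. In particular, it is injective for
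\[
\mathcal C_0:=\bigoplus_{k\leq0}\M_k\ \oplus\ \bigoplus_{k\geq2}\M_{2-k}\cdot E_2^{k-1}\ \oplus\ \bigoplus_{c\in\C}\C\cdot\frac{\delta(j)}{j-c}.
\]
\end{theorem}

\begin{proof}
We use the criterion of \cite[Theorem 2.1]{DDMS}, as in \cite{Matthes}. For a differential field $\C\subset L\subset\mathcal A$ and a subspace $\mathcal C\subset L$, it states that the iterated primitives of the words in a basis of $\mathcal C$ are $L$-linearly independent if and only if $\mathcal C\cap\delta(L)=\{0\}$. The first assertion follows by taking $L=\E$ and applying Theorem \ref{thm:main}.

For the second, Propositions \ref{prop:twist}.(i) and \ref{prop:quasimodular} give $\mathcal C_0\cap\N=\{0\}$. Here we use that a nonzero linear combination of the functions $1/(j-c)$ is not the derivative of a rational function of $j$.
\end{proof}

\begin{example}
Write $j-744=\sum_{n\neq0}c(n)q^n$, and take the letters $1$ and $j-744$ of $\mathcal C_0$. By Radford's theorem, \cite{Radford}, Lyndon words are algebraically independent in the shuffle algebra. Consequently $\log q$ and the series
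\[
\sum_{n\neq0}\frac{c(n)}{n^r}\,q^n,\qquad r\geq1,
\]
are algebraically independent over $\E$. In particular they satisfy no nonzero polynomial relation with coefficients in $\Z[\![q]\!]$, convergent or not.
\end{example}

\subsection{Magnetic quasimodular forms -- revisited}

Following \cite[Section 2]{PZ}, let $W_k$ be the $\Q$-span of the monomials $E_2^aE_4^bE_6^c$ of weight $k$, where $a\geq0$ and $b,c\in\Z$. Let $V_4\subset W_4$ be spanned by the monomials with $a\leq2$. A superscript $0$ indicates the subspace of series with vanishing constant term. Pa\c{s}ol and Zudilin proved that all elements of $V_4^0$ are magnetic, \cite[Theorem 3]{PZ}, and expected this result to be sharp.

\begin{corollary} \label{cor:PZ}
An element of $W_4^0$ is magnetic if and only if it lies in $V_4^0+\delta(W_2)$. For every other element of $W_4^0$, all but finitely many primes occur in the denominators of the primitive.
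\end{corollary}

\begin{proof}
The elements of $V_4^0+\delta(W_2)$ are magnetic by the theorem just quoted. Conversely, let $h\in W_4^0$. If $E_2^aE_4^bE_6^c$ has weight two, then its derivative is $\frac{2-a}{12}E_2^{a+1}E_4^bE_6^c$ plus terms of depth at most $a$. Modulo $\delta(W_2)$, we may therefore assume that $h$ has depth at most three. If its depth is at most two, then $h\in V_4^0$. If its depth is three, then $h\notin\N$ by Proposition \ref{prop:quasimodular}.(i), for every choice of the infinite set $\mathcal P$. Its primitive is then $p$-integral for only finitely many $p$.
\end{proof}

\end{document}
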